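# Golod complexes of dimension three, and of dimension less than 2p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iriye and Kishimoto characterized two-dimensional Golod complexes combinatorially and topologically. We give such a characterization in dimension three: a complex $K$ with $\dim K\le3$ is Golod if and only if its moment-angle complex $Z_K$ is a suspension. A ten-vertex example shows that this fails in dimension four. The theorem follows from a $p$-local equivalence valid whenever $\dim K\le 2p-1$, regardless of the number of vertices and of torsion. For the real moment-angle complex, the two-dimensional theorem extends to dimension three in the absence of 2-torsion, but not in general.

## 1. Introduction

Let $K$ be a simplicial complex on $[m]$ without ghost vertices. For $\emptyset\neq I\subset[m]$, let $K_I$ be the full subcomplex on $I$, and put $K-v=K_{[m]-v}$. For disjoint $I,J$, let $\iota_{I,J}\colon K_{I\cup J}\to K_I*K_J$ be the inclusion. We write $Z_K=Z_K(D^2,S^1)$ and $\mathbb RZ_K=Z_K(D^1,S^0)$.

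The complex $K$ is *Golod over* a commutative ring $R$ if all products and Massey products of positive-degree classes in the Koszul homology of $R[K]$ vanish. By [BBP, F], this is equivalent to the same condition on $H^*(Z_K;R)$. As in [IK2], *Golod* means Golod over every ring.

We call $K$ *$\nu$-neighborly* if every set of at most $\nu+1$ vertices is a face. It has *vertex-breakable* $H_j$ if $\bigoplus_vH_j(K-v;A)\to H_j(K;A)$ fails to be onto for some finitely generated abelian group $A$.

### Known results

If the fat-wedge filtration of $\mathbb RZ_K$ is trivial (see §2), then
$$Z_K\simeq\bigvee_{\emptyset\ne I\subset[m]}\Sigma^{|I|+1}|K_I|. \tag{$*$}$$
Moreover, $(*)$ holds if and only if $Z_K$ is a co-H-space [IK1, Theorems 1.2 and 1.3]. It implies that $K$ is Golod. The following is known about the converse.

* For $\dim K\le2$, Iriye and Kishimoto [IK2] proved that three conditions are equivalent: $K$ is Golod; the 1-skeleton is chordal and every full subcomplex with vertex-breakable $H_2$ is 1-neighborly; the fat-wedge filtration of $\mathbb RZ_K$ is trivial.
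* In dimension three they proved the converse for triangulations of closed manifolds [IK3]. Katthän [Ka] showed that over a field the Massey product condition is redundant in dimension at most three, but not in dimension four.
* Every $\nu$-neighborly complex of dimension at most $2\nu$ satisfies $(*)$ [IK1, Theorem 1.6].
* The converse holds rationally (Berglund [B]) and at primes sufficiently large for the given complex (Beben–Grbić [BG]; see also Stanton [S]). These results split $Z_K$ into spheres, so they exclude torsion primes, and they give no bound in terms of $\dim K$ alone.
* The converse is false in general, by a high-dimensional example of Iriye and Yano [IY].

### New results

**Theorem A.** *Let $p$ be a prime. Assume that $\dim K\le2p-1$, or that $K$ is $\nu$-neighborly for some $\nu\ge1$ and $\dim K\le2p+2\nu-3$. The following are equivalent.*

1. *$K$ is Golod over $\mathbb Z/p^r$ for all $r\ge1$.*
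2. *For all $r$, every Massey product of two or more positive-degree classes in $H^*(Z_K;\mathbb Z/p^r)$ is defined and contains zero.*
3. *The decomposition $(*)$ holds after localization at $p$.*
4. *$(Z_K)_{(p)}$ is a co-H-space.*
5. *$K$ is Golod over every $\mathbb Z_{(p)}$-algebra.*

Thus every $d$-dimensional Golod complex satisfies $(*)$ at every prime $p>d/2$.

**Theorem B.** *If $\dim K\le3$, the following are equivalent.*

1. *$K$ is Golod.*
2. *The following three conditions hold.*
   * (i) *The 1-skeleton of $K$ is chordal.*
   * (ii) *Every full subcomplex with vertex-breakable $H_2$ or $H_3$ is 1-neighborly.*
   * (iii) *Let $K_{I\sqcup J}$ be 1-neighborly and $n$ a prime power. For all mod $n$ simplicial 1-cocycles $a$ on $K_I$ and $b$ on $K_J$, and all mod $n$ 3-cycles $z$ on $K_{I\sqcup J}$,*
   $$\sum_{i<i'\text{ in }I}\ \sum_{j<j'\text{ in }J}z(i,i',j,j')\,a(i,i')\,b(j,j')=0.$$
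3. *The decomposition $(*)$ holds.*
4. *$Z_K$ is a co-H-space.*

**Theorem C.** *Let $\dim K\le3$.*

* (a) *The fat-wedge filtration of $\mathbb RZ_K$ is trivial if and only if $K$ is Golod and every map $\iota_{\{v,w\},J}$ with $\{v,w\}\notin K$ is null-homotopic.*
* (b) *Suppose $K$ is Golod. If $\dim K\le2$, or if no group $H_1(K_I;\mathbb Z)$ has 2-torsion, then this filtration is trivial.*
* (c) *There is a three-dimensional Golod complex for which this filtration is not trivial, although $Z_K$ is a suspension.*

Theorems B and C contain the main theorem of [IK2]. The next result concerns sharpness.

**Theorem D.**

* (a) *There is a four-dimensional Golod complex on ten vertices such that $(Z_K)_{(2)}$ is not a co-H-space.*
* (b) *Let $d=6$ if $p=3$, and $d=2p+1$ if $p\ge5$. There is a $d$-dimensional complex, Golod over every $\mathbb Z_{(p)}$-algebra, such that $(Z_K)_{(p)}$ is not a co-H-space.*

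So the dimension bound in Theorem B is optimal, and the bound $2p-1$ is optimal for $p=2,3$. For $p\ge5$ we leave the single dimension $2p$ undecided.

## 2. Preliminaries

### Models

Put $CK=\{t\in[0,1]^m:\operatorname{supp}t\in K\}$. Identify $|K|$ with the part of $CK$ where $\max t_i=1$, and put $SK=CK/|K|\simeq\Sigma|K|$. Then $S(K_I*K_J)=SK_I\wedge SK_J$. We often write $K$ for $|K|$.

Take $D^1=[0,1]$ and $D^2\subset\mathbb C$, both with base point $1$. Let $Y\subset Z_K$ and $Y_{\mathbb R}\subset\mathbb RZ_K$ consist of the points with some coordinate equal to $1$. Then $\mathbb RZ_K=Y_{\mathbb R}\cup CK$, where the cone is attached along the inclusion $\varphi_K\colon|K|\to Y_{\mathbb R}$. The fat-wedge filtration of $\mathbb RZ_K$ is *trivial* if every $\varphi_{K_I}$ is null-homotopic.

Let $S^I=\bigwedge_{i\in I}S^1$ and $W_I=SK_I\wedge S^I\simeq\Sigma^{|I|+1}|K_I|$. Define
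$$q_I\colon Z_K\to W_I,\qquad q_I(z)=[(1-|z_i|)_{i\in I}]\wedge(z_i/|z_i|)_{i\in I}.$$
Define $r_I\colon\mathbb RZ_K\to SK_I$ by $r_I(x)=[x_I]$, which means the base point if $x_i=1$ for some $i\in I$. We regard $Z_{K_I}$ as the retract of $Z_K$ on which the coordinates outside $I$ equal $1$.

We use five standard facts.

**(F1)** The $q_I$ give stable equivalences $Z_K\to\bigvee_IW_I$ and $Y\to\bigvee_{I\ne[m]}W_I$. The same holds for the $r_I$, with $\mathbb RZ_K$, $Y_{\mathbb R}$ and $SK_I$. Indeed, these maps give equivalences on the quotients of the fat-wedge filtration [BBCG; IK1, §4].

**(F2)** For disjoint $I,J$ we have $(q_I\wedge q_J)\circ\Delta=(S\iota_{I,J}\wedge1)\circ q_{I\cup J}$. So the corresponding cup products are induced by $\iota_{I,J}$.

**(F3)** $Z_K$ is obtained from $Y$ by attaching a cone along a map $\phi\colon\Sigma^m|K|\to Y$, and $q_{[m]}$ induces an equivalence $Z_K/Y\simeq W_{[m]}$ [IK1, §5].

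**(F4)** Suppose $\{v,w\}\notin K$ and $J=[m]-\{v,w\}\neq\emptyset$. Then $K=(K-v)\cup_{K_J}(K-w)$. Writing $\delta=\iota_{\{v,w\},J}$, we get a homotopy cofibration
$$(K-v)\vee(K-w)\longrightarrow K\xrightarrow{\ \delta\ }\Sigma K_J .$$

**(F5)** If $B$ is a reduced simplicial set, its Kan suspension is 1-reduced, and the reduced Alexander–Whitney diagonal on the normalized chains of this suspension is zero. Hence all Massey products in a suspension are defined and equal to $\{0\}$. A co-H-space is a retract of a suspension, so its Massey products vanish too.

### Splitting

Say that $K$ *splits at $p$* if for each $I$ there is a map $s_I\colon W_I\to Z_{K_I}$ with $q_Is_I\simeq c\cdot\mathrm{id}$ for some integer $c$ prime to $p$. Equivalently, each $q_I|_{Z_{K_I}}$ has a $p$-local section. Say that $K$ *splits* if one can always take $c=1$. For fixed $I$, the integers $c$ with $c\cdot\mathrm{id}$ factoring through $q_I|_{Z_{K_I}}$ form an ideal. So $K$ splits if it splits at every prime.

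Let $e_i\colon Z_K\to Z_K$ replace the $i$-th coordinate by $1$. The $e_i$ act as commuting idempotents on the abelian group $[W_I,Z_{K_I}]$, and $q_Ie_i=*$ for $i\in I$. Replacing $s_I$ by $\prod_{i\in I}(1-e_i)s_I$, we may assume
$$e_is_I\simeq*\quad(i\in I),\qquad e_is_I=s_I\quad(i\notin I).\tag{1}$$
Then $q_Js_I\simeq*$ for $J\ne I$. By (F1), the $s_I$ assemble to a $p$-local homology equivalence $\bigvee W_I\to Z_K$, or to an integral one if $K$ splits. Both spaces are simply connected. So splitting at $p$ gives $(*)$ at $p$, and splitting gives $(*)$.

### Two lemmas

Call a map *chain-null* if it induces a null-homotopic map of reduced chain complexes, and *chain-null at $p$* if it does so after tensoring with $\mathbb Z_{(p)}$. A map of finite complexes that is chain-null at every prime is chain-null, because the group of chain homotopy classes commutes with localization.

**Lemma 2.1.** *Let $h\colon D\to C_1\otimes\dots\otimes C_k$ be a chain map, where $D$ and the $C_j$ are finitely generated free complexes. Suppose $h^*(a_1\times\dots\times a_k)=0$ for all $r$ and all $a_j\in H^*(C_j;\mathbb Z/p^r)$. Then $h\otimes\mathbb Z_{(p)}$ is null-homotopic.*

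*Proof.* Work over $\mathbb Z_{(p)}$. Splitting into summands, we may assume that each $C_j$ is a shift of $\mathbb Z_{(p)}$ or of $E_s=(\mathbb Z_{(p)}\xrightarrow{p^s}\mathbb Z_{(p)})$ for some $s\ge1$.

If no $E_s$ occurs, then $h$ is a class in $H^*(D;\mathbb Z_{(p)})$ divisible by every $p^r$, so it is zero.

Otherwise let $r$ be the least $s$ that occurs. For $s\ge r$, multiplication by $p^s$ on $E_r$ is null-homotopic. Hence $\bigotimes C_j$ is equivalent to a sum of shifts of $E_r$. So $h$ is null-homotopic if it vanishes in mod $p^r$ cohomology. The differentials of the $C_j$ vanish mod $p^r$, so $H^*(\bigotimes C_j;\mathbb Z/p^r)$ is spanned by cross products. ∎

In particular, if all products in $\tilde H^*(Z_K;\mathbb Z/p^r)$ vanish for all $r$, then every $\iota_{I,J}$ is chain-null at $p$.

Write $\{A,E\}$ for the group of stable homotopy classes.

**Lemma 2.2.** *Let $E$ be an $(n-1)$-connected $p$-local spectrum of finite type and $A$ a finite pointed complex.*

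* (a) *If $\dim A\le n+2p-4$, a stable map $A\to E$ is null whenever it vanishes in cohomology with coefficients in all $\mathbb Z_{(p)}$-modules.*
* (b) *If $n=2$ and $\dim A\le2p-1$, there is an exact sequence, natural in $A$,*
$$0\to\tilde H^{2p-1}(A;\pi_{2p-1}E)\to\{A,E\}\to\bigoplus_{j=2}^{2p-2}\tilde H^j(A;\pi_jE).$$

*Proof.* By Cartan's calculation, $H_j(H\mathbb Z;\mathbb Z_{(p)})$ is zero for $0<j<2p-2$ and is $\mathbb Z/p$ for $j=2p-2$. Let $G,G'$ be finitely generated $\mathbb Z_{(p)}$-modules. By universal coefficients, stable operations $H^*(-;G)\to H^{*+j}(-;G')$ vanish for $2\le j\le2p-3$. Those of degree $2p-2$ are composites of reduction mod $p$, the operation $P^1$ ($Sq^2$ if $p=2$), and a coefficient homomorphism $G/p\to G'$.

Hence the Postnikov section $\tau_{\le n+2p-4}E$ is a product of Eilenberg–Mac Lane spectra. This proves (a).

For $n=2$, the next $k$-invariant has only one possibly nonzero component, an operation of degree $2p-2$ on the $\pi_2$ factor. The long exact sequence of this Postnikov stage gives (b), except that the first term is divided by the image of this operation on $\tilde H^1(A;\pi_2E)$. That image is zero, since $P^1$ and $Sq^2$ vanish on classes of degree one. ∎

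## 3. Proof of Theorem A

We induct on the number of vertices, with one argument for complexes having a non-edge and another for neighborly complexes. The first lemma is the idea behind the extractible complexes of [IK1, §9].

**Lemma 3.1.** *Let $m\ge2$, and suppose $K-v$ splits at $p$. Then a multiple, by an integer prime to $p$, of the inclusion $S(K-v)\wedge S^{[m]}\to W_{[m]}$ lifts through $q_{[m]}$ up to homotopy. If $K-v$ splits, the inclusion itself lifts.*

*Proof.* Put $I=[m]-v$. Consider the subspace $(Z_{K_I}\times S^1)\cup(*\times D^2)$ of $Z_K$. Collapsing the disc gives an equivalence with $Z_{K_I}\wedge S^1_+$. On this space $q_{[m]}$ induces
$$Z_{K_I}\wedge S^1_+\to Z_{K_I}\wedge S^1\xrightarrow{q_I\wedge1}W_I\wedge S^1\subset W_{[m]}.$$
Since $W_I$ is a suspension, $W_I\wedge S^1_+\to W_I\wedge S^1$ has a homotopy section. Follow it by $s_I\wedge1$. ∎

**Proposition 3.2.** *Let $\dim K\le2p-1$ and $\{v,w\}\notin K$. Suppose that all proper full subcomplexes split at $p$ and, if $m>2$, that the map $\delta$ of (F4) is chain-null at $p$. Then $K$ splits at $p$.*

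*Proof.* If $m=2$, then $q_{[m]}$ is an equivalence of 3-spheres. Let $m>2$ and $A=(K-v)\vee(K-w)$. By (F4), the map $A\to K$ is injective in cohomology with coefficients in any $\mathbb Z_{(p)}$-module.

Write $\Sigma K_J\simeq E\vee\bigvee S^1$ with $E$ simply connected. By Lemma 2.2(b) and a diagram chase, $\{K,E_{(p)}\}\to\{A,E_{(p)}\}$ is injective. As $\delta$ is null on $A$, its $E$-component is stably null at $p$. Each other component is a map $K\to S^1$. It is null because its class vanishes in $H^1(K;\mathbb Z_{(p)})\supset H^1(K;\mathbb Z)$.

So $\delta$ is stably null at $p$, and $A\to K$ has a stable $p$-local section. The spaces $\Sigma^{m+1}A$ and $\Sigma^{m+1}K$ are $m$-connected and of dimension at most $2m-1$. By the Freudenthal theorem, $\Sigma^{m+1}A\to\Sigma^{m+1}K\simeq W_{[m]}$ has a $p$-local section. Compose it with the lifts given by Lemma 3.1 for $v$ and $w$. ∎

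**Lemma 3.3.** *Let $A,B$ be connected finite complexes and $Z$ a simply connected space. Let $\Sigma A\xrightarrow{\psi}\Sigma B\xrightarrow{g}Z$ have null-homotopic composite. Suppose that, for every $r$, the map $g^*$ is onto in mod $p^r$ cohomology and all Massey products in $\tilde H^*(Z;\mathbb Z/p^r)$ are defined and contain zero. Then the adjoint $\psi'\colon A\to\Omega\Sigma B$ is chain-null at $p$.*

*Proof.* Model $B$ by a finite reduced simplicial set and $\Sigma B$ by its Kan suspension. Model $Z$ by the singular simplices with constant 1-skeleton. Then $g$ is a simplicial map.

By Adams' theorem [A], the cobar construction is a natural model for chains on the loop space. By (F5), for $\Sigma B$ this model is the direct sum of complexes $\bigoplus_{k\ge0}\tilde C(B)^{\otimes k}$. So $\psi'$ is represented on reduced cellular chains by finitely many chain maps
$$h_k\colon\tilde C(A)\to\tilde C(B)^{\otimes k},\qquad k\ge1.$$
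We show by induction on $k$ that $h_k$ is null-homotopic at $p$.

Let $R=\mathbb Z/p^r$, and take homogeneous $a_1,\dots,a_k\in\tilde H^*(B;R)$. Lift their suspensions to classes $b_1,\dots,b_k$ on $Z$. By hypothesis there are cochains $b_{ij}$ on $Z$, for all $1\le i\le j\le k$, such that $b_{ii}$ is a cocycle representing $b_i$ and
$$db_{ij}=\sum_{i\le l<j}\pm\, b_{il}\,b_{l+1,j}$$
with the usual signs.

Up to sign, the $b_{ij}$ are the entries of a twisting cochain with values in suitably graded strictly upper triangular $(k+1)\times(k+1)$ matrices over $R$. Equivalently, they define a dga map from the cobar construction of $Z$ to the matrix algebra. Its upper right entry is a cocycle $c$ on the cobar construction. This cocycle vanishes on words of length greater than $k$, and equals $\pm b_{11}\otimes\dots\otimes b_{kk}$ on words of length $k$.

The pullback of $c$ along $g$ is therefore $c_1+\dots+c_k$, where $c_j$ is a cocycle on $\tilde C(B)^{\otimes j}$ and $[c_k]=\pm a_1\times\dots\times a_k$. Since $\Omega g\circ\psi'$ is null, the induction hypothesis gives
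$$0=\sum_{j\le k}h_j^*[c_j]=\pm h_k^*(a_1\times\dots\times a_k).$$
Lemma 2.1 completes the induction. ∎

**Proposition 3.4.** *Let $K$ be $\nu$-neighborly, with $\nu\ge1$ and $\dim K\le2p+2\nu-3$. Suppose that $K$ satisfies condition 2 of Theorem A and that all proper full subcomplexes split at $p$. Then $K$ splits at $p$.*

*Proof.* We may assume $m\ge2$. Put
$$A=\Sigma^{m-1}|K|,\qquad B_I=\Sigma^{|I|}|K_I|,\qquad B=\bigvee_{I\ne[m]}B_I.$$
Choose maps $s_I$, for $I\ne[m]$, satisfying (1). By (F1) they give a $p$-local equivalence $s\colon\Sigma B\to Y$ of simply connected spaces. Let $\epsilon_i\colon B\to B$ collapse the summands $B_I$ with $i\in I$ and fix the others. Then $e_is\simeq s\circ\Sigma\epsilon_i$ as maps to $Y$.

Let $\phi$ be as in (F3). Choose $\psi\colon\Sigma A\to\Sigma B$ with $s\psi\simeq c\phi$, where $c$ is prime to $p$. It suffices to show that the adjoint $\psi'$ is null at $p$, since then $Z_K\to Z_K/Y$ has a $p$-local section.

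By (F1) and Lemma 3.3, $\psi'$ is chain-null at $p$. Also, $e_i$ maps all of $Z_K$ into $Y$, so $e_i\phi$ is null in $Y$. Hence $\Omega\Sigma\epsilon_i\circ\psi'$ is null at $p$ for every $i$.

The Hilton–Milnor theorem [W, Ch. XI] gives an equivalence
$$\Omega\Sigma B\simeq\prod_\beta\Omega\Sigma B_\beta,$$
natural in the spaces $B_I$, where each $B_\beta$ is a smash product $B_{I_1}\wedge\dots\wedge B_{I_k}$. Let $\psi'_\beta$ be the components of $\psi'$.

Suppose some $i$ lies outside $I_1\cup\dots\cup I_k$. Then $\epsilon_i$ acts as the identity on this factor, so $\psi'_\beta$ is null at $p$.

Otherwise $k\ge2$ and $\sum|I_j|\ge m$. Each $K_I$ is $(\nu-1)$-connected, so $\Omega\Sigma B_\beta$ is $(n-1)$-connected for $n=m+2\nu$. We have
$$\dim A=m-1+\dim K\le\min(n+2p-4,\ 2n-2).$$
Since $\psi'_\beta$ is chain-null at $p$, it is stably null at $p$ by Lemma 2.2(a). By the Freudenthal theorem it is null at $p$. ∎

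**Proof of Theorem A.** We show that the five conditions are also equivalent to splitting at $p$.

For 1 ⇒ 2, construct defining systems inductively. Each obstruction is an element of a Massey product, so it is zero.

Assume 2. This condition and the hypotheses of the theorem pass to full subcomplexes. By Lemma 2.1, every $\iota_{I,J}$ is chain-null at $p$. Induction on $m$ now shows that $K$ splits at $p$. Use Proposition 3.2 if $K$ has a non-edge, and Proposition 3.4 otherwise, with $\nu=1$ under the first hypothesis.

Splitting at $p$ implies 3, by §2. The implications 3 ⇒ 4 and 5 ⇒ 1 are immediate, and 4 ⇒ 5 follows from (F5). ∎

## 4. Dimension three

**Proposition 4.1.** *Let $K$ be 1-neighborly with $\dim K\le3$. If every $\iota_{I,J}$ is chain-null, then the fat-wedge filtration of $\mathbb RZ_K$ is trivial.*

*Proof.* The hypotheses pass to full subcomplexes, so it suffices to treat $\varphi_K$. Each $K_I*K_J$ is 2-connected. By the Hopf–Whitney theorem, each $\iota_{I,J}$ is null-homotopic.

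We claim that $(r_I\wedge r_J)\Delta\colon\mathbb RZ_K\to SK_I\wedge SK_J$ is null whenever $I\ne J$. We may assume $J\not\subset I$. The map is $r_{I\cup J}$ followed by $[t]\mapsto[t_I]\wedge[t_J]$. In the second factor, scale the coordinates in $I\cap J$ down to zero. The resulting map factors through $S\iota_{I,J-I}$, which proves the claim.

Let $P=\prod_ISK_I$ and $V=\bigvee_ISK_I$. Each $SK_I$ is simply connected. So $(P,V)$ is 3-connected, and
$$\pi_4(P,V)=H_4(P,V)=\bigoplus_{\{I,J\},\ I\ne J}H_4(SK_I\wedge SK_J).$$
Since $\dim\mathbb RZ_K\le4$, the only obstruction to deforming $(r_I)_I\colon\mathbb RZ_K\to P$ into $V$ is the pullback of the fundamental class of $(P,V)$. It vanishes by the claim.

By (F1), the resulting composite
$$Y_{\mathbb R}\to\mathbb RZ_K\to V\to\bigvee_{I\ne[m]}SK_I$$
is a homology equivalence. The space $Y_{\mathbb R}$ is simply connected, being built from a point by attaching cones on the connected spaces $K_I$. So the composite is a homotopy equivalence, and $Y_{\mathbb R}\to\mathbb RZ_K$ has a left homotopy inverse. As $\varphi_K$ is null in $\mathbb RZ_K$, it is null in $Y_{\mathbb R}$. ∎

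**Proof of Theorem B.** The implications 3 ⇒ 4 ⇒ 1 follow from (F5).

*1 ⇒ 2* (compare [Ka, §4] and [IK2, §3]). By Lemma 2.1, every $\iota_{I,J}$ is chain-null. By (F4), a full subcomplex with a non-edge then has no vertex-breakable $H_j$ for $j\ge1$. This gives (ii). It also gives (i), since an induced cycle of length at least four has a non-edge and vertex-breakable $H_1$. The sum in (iii) is $\pm\langle\iota_{I,J}^*(a\times b),z\rangle$, so it vanishes.

*2 ⇒ 3.* Let $n$ be a prime power. The ring $\mathbb Z/n$ is self-injective, so mod $n$ cohomology is dual to mod $n$ homology. Put $U=I\sqcup J$. We show by induction on $|U|$ that
$$x=\iota_{I,J}^*(a\times b)\in\tilde H^*(K_U;\mathbb Z/n)$$
vanishes for all homogeneous reduced classes $a,b$. Note that $|x|=|a|+|b|+1\ge1$.

If $K_U$ is 1-neighborly, only the case $|a|=|b|=1$ needs checking, and this is (iii).

Otherwise, $H_j(K_U;\mathbb Z/n)$ is generated by classes from proper full subcomplexes for every $j\ge1$. For $j=2,3$ this is (ii). For $j=1$, the cycles of a chordal graph are generated by cycles of length three, and no such cycle has vertex set $U$. By induction, $x$ vanishes on every proper full subcomplex of $K_U$. Hence $x=0$.

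By Lemma 2.1, every $\iota_{I,J}$ is chain-null. By Proposition 4.1 and [IK1, Theorem 1.2], every 1-neighborly full subcomplex is Golod. It therefore splits at every prime, by the proof of Theorem A. Induction with Proposition 3.2 now shows that $K$ splits at every prime. So $K$ splits, and $(*)$ holds. ∎

**Proof of Theorem C(a).** Suppose the filtration is trivial. Then $K$ is Golod. The other condition is a case of homotopy Golodness [IK1, §6], and we include the short proof.

Passing to a full subcomplex, we may assume that $\iota_{\{v,w\},J}$ is the map $\delta$ of (F4). The map $(r_{\{v,w\}},r_J)$ sends $Y_{\mathbb R}$ into $S^1\vee SK_J$. Its composite with $\varphi_K$ is $\omega\delta$, where
$$\omega\colon|K_{\{v,w\}}*K_J|=([-1,1]\times|K_J|)\cup(\{\pm1\}\times CK_J)\to S^1\vee SK_J$$
is the restriction of the product of the quotient maps. Lift $\omega$ to the infinite cyclic cover, which is a line with copies of $SK_J$ attached. Then retract onto the copy hit by $\{1\}\times CK_J$. The composite collapses a contractible subcomplex, so it is a homotopy equivalence. A null-homotopy of $\omega\delta$ lifts to the cover, so $\delta$ is null.

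Conversely, assume the two conditions. By induction, $\varphi_{K_I}$ is null for all proper $I$. The restriction of $\varphi_K$ to $K_I$ is $\varphi_{K_I}$ followed by $x\mapsto(x,0)$, so it is null too. If $K$ has a non-edge, (F4) shows that $\varphi_K$ factors through $\delta$, so it is null. If not, apply Proposition 4.1. ∎

**Proof of Theorem C(b).** We use the same induction. We may assume that $K$ has a non-edge $\{v,w\}$, and that $\varphi_K$ is null on all proper full subcomplexes. If $K$ is disconnected or has a cut vertex, then $\varphi_K$ is null because $Y_{\mathbb R}$ is connected.

Otherwise $K_J$ is nonempty and connected. Indeed, two components of $K_J$ would each be adjacent to both $v$ and $w$. Shortest $v$–$w$ paths through them would form an induced cycle of length at least four, contradicting chordality.

It remains to show that $\delta$ is null. Put $E=\Sigma K_J$, $H=\pi_2E=H_1(K_J)$ and $\pi=\pi_3E$. Let $k\in H^4(K(H,2);\pi)$ be the first $k$-invariant. For $\dim A\le3$ there is a natural exact sequence of pointed sets
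$$H^1(A;H)\xrightarrow{\Omega k}H^3(A;\pi)\to[A,E]\to H^2(A;H).$$
Take $A=(K-v)\vee(K-w)$. The map $A\to K$ is injective in cohomology with all coefficients, and $\delta$ is null on $A$. So $\delta$ comes from a class $c\in H^3(K;\pi)$ whose restriction to $A$ lies in the image of $\Omega k$. If $\dim K\le2$, then $c=0$.

Suppose instead that $H$ has no 2-torsion. We have $H^4(K(H,2);\pi)=\operatorname{Hom}(\Gamma H,\pi)$, where $\Gamma$ is Whitehead's quadratic functor. The cup square of the fundamental class corresponds to
$$\Gamma H\to H\otimes H,\qquad\gamma(x)\mapsto x\otimes x.$$
This map is an isomorphism for $\mathbb Z$ and for cyclic groups of odd order. Since $\Gamma(G\oplus G')=\Gamma G\oplus\Gamma G'\oplus(G\otimes G')$, it is split injective for $H$. So $k$ is the image of a cup square under a coefficient homomorphism, and $\Omega k=0$. Thus $c$ vanishes on $A$, and $c=0$. ∎

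## 5. Proof of Theorem D

All our examples are obtained by doubling a vertex. The use of a Hopf map to separate Golodness from splitting is due to Iriye and Yano [IY].

Let $L\subset X$ be complexes with the same vertex set $V$, and put
$$N=X\cup(v*L),\qquad K=X\cup(v*L)\cup(w*L).\tag{2}$$
Then $\{v,w\}\notin K$. The map $\delta\colon K\to\Sigma X$ restricts on $\Sigma L\subset K$ to the suspension of the inclusion $L\to X$.

**Lemma 5.1.** *Suppose $\tilde H^*(X_I;R)\to\tilde H^*(L_I;R)$ is zero for all $\emptyset\ne I\subset V$ and all rings $R$.*

* (a) *If $N$ splits at $p$, then $K$ is Golod over every $\mathbb Z_{(p)}$-algebra. If $N$ splits, then $K$ is Golod.*
* (b) *If $L\to X$ is stably essential at $p$, then $(Z_K)_{(p)}$ is not a co-H-space.*

*Proof.* (a) Fix a ring $R$ as in the statement. We claim that for each nonempty vertex set $U$ there is a map $g_U$ from a suspension to $Z_{K_U}$ such that $q_Ug_U$ is injective in $R$-cohomology.

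If $U\not\supset\{v,w\}$ or $U=\{v,w\}$, take $s_U$. Otherwise $U=I\cup\{v,w\}$ with $\emptyset\ne I\subset V$. By hypothesis, $\tilde H^*(N_{I\cup v})\to\tilde H^*(X_I)$ is onto. By Mayer–Vietoris, $\tilde H^*(K_U)$ injects into $\tilde H^*(K_{U-v})\oplus\tilde H^*(K_{U-w})$. Take the wedge of the two lifts from Lemma 3.1. This proves the claim.

Now let $x=\sum q_U^*x_U$ be a nonzero reduced class on $Z_K$. Choose $U$ minimal with $x_U\ne0$. Then $g_U^*x=g_U^*q_U^*x_U\ne0$. By naturality and (F5), $x$ belongs to no Massey product.

(b) The reduced diagonal of a co-H-space is null. By (F1) and (F2), $\delta$ would be stably null at $p$, and so would its restriction to $\Sigma L$. ∎

We use Kühnel's nine-vertex triangulation $\mathbb CP^2_9$ of the complex projective plane. It is 2-neighborly. It is also tight over every field, meaning that the homology of each full subcomplex injects into that of the whole complex [Kü]. The full subcomplexes therefore have only even-dimensional homology over every field. So their integral homology is free, and it injects as a direct summand. Hence restriction to any full subcomplex is onto in cohomology over every ring.

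**Proof of Theorem D(a).** Take $N=\mathbb CP^2_9$, a vertex $v$, its link $L$, and $X=N-v$. The surjectivity just noted gives the hypothesis of Lemma 5.1. The complex $N$ is Golod by [IK1, Theorem 1.6]. So it splits, by the proof of Theorem A with $\nu=2$.

The inclusion $L\to X$ is equivalent to a map $S^3\to S^2$ with cone $\mathbb CP^2$. It is stably essential at $2$, as $Sq^2$ shows. Lemma 5.1 applies to $K$, which has ten vertices and dimension four. ∎

The remaining examples use the following construction. Let $f$ map a finite set $V$ to the vertices of a complex $M$, and put
$$M^f=\{\sigma\subset V:f(\sigma)\in M\}.$$
Then $f\colon(M^f)_I\to M_{f(I)}$ is a homotopy equivalence. Indeed, any section on vertices is an inverse up to contiguity.

**Proof of Theorem D(b).** Choose $M$ and $\gamma\colon S^{d-1}\to M$ as follows.

* For $p=3$, take $M=\mathbb CP^2_9$ and the Hopf map $S^5\to\mathbb CP^2$.
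* For $p\ge5$, take $M=\partial\Delta^4$ and $\alpha_1\colon S^{2p}\to S^3$.

In both cases $\gamma$ is stably essential at $p$, being detected by $P^1$. The complex $M$ is simply connected and 2-neighborly, and $\dim M<d-1$. Its cohomology over any ring surjects onto that of each full subcomplex.

Represent $\gamma$ by a simplicial map $f\colon L_0\to M$, where $L_0$ triangulates $S^{d-1}$ and has vertex set $V$. Let $X$ be the $d$-skeleton of $M^f$. Let $L$ be the union of $L_0$ and the complete graph on $V$. Define $N$ and $K$ by (2). Both have dimension $d$, and $N$ is 2-neighborly. The map $L\to X$ is stably essential at $p$, because $\gamma$ factors through it.

Use cohomology over any ring. For $j<d$, the map $H^j(M)\to H^j(X_I)$ is onto. For $j=d$, the map $H^j(X)\to H^j(X_I)$ is onto for dimension reasons. So $H^*(X)\to H^*(X_I)$ is onto.

The reduced cohomology of $L$ lies in degrees $1$ and $d-1$, where that of $X$ vanishes. So $\tilde H^*(X)\to\tilde H^*(L)$ is zero. It follows that the hypothesis of Lemma 5.1 holds, and that
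$$H^*(N)\to H^*(N_I)\text{ is onto for all }I\subset V.\tag{3}$$

It remains to show that $N$ splits at $p$. Since $d\le2p+1$, Theorem A applies with $\nu=2$, and it suffices to verify its condition 2. By (F5), it is enough to find a map from $Z_N$ to a suspension that is onto in cohomology.

Let $\mathbb T=(S^1)^{V\cup v}\subset Z_N$, and define
$$\kappa\colon Z_N\to P=SN\wedge\mathbb T_+,\qquad\kappa(z)=[(1-|z_i|)_i]\wedge(z_i/|z_i|)_i.$$
Follow $\kappa$ by the projection to $SN\wedge S^I$, and scale the cone coordinates outside $I$ down to zero. The result is $q_I$ followed by the inclusion $W_I\subset SN\wedge S^I$. By (3), the image of $\kappa^*$ contains $q_I^*\tilde H^*(W_I)$ whenever $v\notin I$.

Next, $Z_N=(Z_X\times S^1)\cup(Z_L\times D^2)$. Collapsing the subspace $(Z_X\times1)\cup(Z_L\times D^2)\simeq Z_X$ gives a map
$$\lambda\colon Z_N\to Q=(Z_X/Z_L)\wedge S^1.$$
In reduced cohomology, the image of $\lambda^*$ is the kernel of restriction to $Z_X$. So it contains the summands with $v\in I$.

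Cover $Z_N$ by the subpolyhedra $U_1=\{\min|z_i|\ge\frac12\}$ and $U_2=\{\min|z_i|\le\frac12\}$. The first deforms onto $\mathbb T$, which contracts in $Z_N$ one coordinate at a time. So $\lambda|_{U_1}$ is null. Scaling the vector $(1-|z_i|)_i$ until its maximum is $1$ shows that $\kappa|_{U_2}$ is null.

By homotopy extension, we may make $\lambda$ constant on $U_1$ and $\kappa$ constant on $U_2$, with value the base point. Then $(\lambda,\kappa)$ maps $Z_N$ to the suspension $Q\vee P$, and is onto in cohomology. ∎

## 6. Proof of Theorem C(c)

We realize the suspended covering map $S^3\to\Sigma\mathbb RP^2$ inside $\delta$. The main task is to construct a complex containing $\mathbb RP^2$ in which every loop that lifts to $S^2$ already bounds on its own vertices.

**Lemma 6.1.** *There are a simplicial double covering $f\colon L\to T$ of $\mathbb RP^2$ by $S^2$, and a two-dimensional 1-neighborly complex $M\supset T$ with the same vertices as $T$, such that:*

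* (a) *$|T|$ is a retract of $|M|$;*
* (b) *$H_1(L_{f^{-1}(U)};\mathbb Z)\to H_1(M_U;\mathbb Z)$ is zero for every vertex set $U$ of $T$.*

*Proof.* Let $d$ be the geodesic distance on the unit sphere. Put $\varepsilon=1/28$ and $\rho=7\varepsilon=1/4$. Fix a cover of $S^2$ by closed balls $B(c_i,\varepsilon)$, $1\le i\le k$.

Let $n>k$ be a large prime. By subdividing the octahedron, choose an antipodally symmetric triangulation $L$ with $O(n^2)$ vertices and edges of length at most $\varepsilon/(kn)$. Let $f\colon L\to T$ be the quotient map.

*A random graph.* Define a graph $G$ on the vertices of $L$. For any two distinct antipodal pairs $\{\pm u\}$ and $\{\pm u'\}$, include exactly one of the two perfect matchings between them. If one matching has edges of length at most $\rho$, choose that one. Otherwise choose by an independent fair coin.

We claim that for large $n$ some outcome has the following property.

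> **(R)** Let $A_1,\dots,A_\ell$, with $\ell\le k$, be disjoint $n$-element vertex sets such that $f$ is injective on their union. Then there are $a_i\in A_i$ such that $a_ia_j$ is an edge of $G$ whenever $i\ne j$ and $d(a_i,-a_j)>\rho$.

We may assume $\ell\ge2$. A given transversal $(a_i)$ works with probability at least $2^{-k^2}$. Identify each $A_i$ with $\mathbb F_n$. Any two of the $n^2$ transversals $(\alpha+i\beta)_i$, for $\alpha,\beta\in\mathbb F_n$, share at most one vertex. So they depend on disjoint sets of coins, and a given family $(A_i)$ fails with probability at most $(1-2^{-k^2})^{n^2}$. There are only $e^{O(n\log n)}$ families, which proves the claim. Fix such a $G$.

Let $\tilde M$ be the 2-skeleton of the clique complex of $G$, and put $M=f(\tilde M)$. Then $M$ is 1-neighborly, and $\tilde M\to M$ is a double covering extending $L\to T$. Hence $T=\mathbb RP^2\subset\mathbb RP^\infty$ extends over $M$. Since $\dim M=2$, the extension deforms into $\mathbb RP^2$ relative to $T$. This proves (a).

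For (b), let $\Lambda$ be the vertex set of a component of $L_{f^{-1}(U)}$. It suffices to show that every 1-cycle of $L_\Lambda$ bounds in the clique complex of $G$ on $\Lambda$. If $\operatorname{diam}\Lambda\le\rho$, then $\Lambda$ is a clique and we are done. So assume $\operatorname{diam}\Lambda>\rho$.

If $\Lambda$ meets $B(c_i,\varepsilon)$, a path in $L_\Lambda$ runs from that ball to the outside of $B(c_i,2\varepsilon)$. So $\Lambda\cap B(c_i,2\varepsilon)$ has at least $kn$ elements, and $f$ is injective on it. For these indices $i$, greedily choose $n$-element sets $A_i\subset\Lambda\cap B(c_i,2\varepsilon)$ with disjoint images under $f$. Take $a_i\in A_i$ as in (R).

For $u\in\Lambda$, put $g(u)=a_i$ for some $i$ with $u\in B(c_i,\varepsilon)$. Then $d(u,g(u))\le3\varepsilon$. For each edge $uu'$ of $L_\Lambda$, the set $\{u,u',g(u),g(u')\}$ has diameter at most $\rho$, so it is a clique. Thus every 1-cycle of $L_\Lambda$ is homologous to its image under $g$. The image of the 1-skeleton of $L_\Lambda$ is a connected graph $\Theta$ on $g(\Lambda)$, with edges of length at most $\rho$.

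Let $F$ be the clique complex of $G$ on $g(\Lambda)$, and pick $a\in g(\Lambda)$. If every vertex of $F$ is within distance $1$ of $a$, then $F$ is a cone by (R).

Otherwise, since $\Theta$ is connected, there is $b\in g(\Lambda)$ with $1<d(a,b)\le1+\rho$. By (R), $ab$ is an edge of $F$. Since $3\rho<1$, no edge of $\Theta$ meets both $B(-a,\rho)$ and $B(-b,\rho)$. By (R) again,
$$\Theta\subset\operatorname{st}_F(a)\cup\operatorname{st}_F(b).$$
As $F$ is a clique complex, these two closed stars intersect in the closed star of the edge $ab$. So their union is contractible. This proves (b). ∎

**Proof of Theorem C(c).** Take $L,T,M,f$ from Lemma 6.1. Let $X$ be the 3-skeleton of $M^f$, and define $N$ and $K$ by (2). Both have dimension three, and $N$ is 1-neighborly.

*Step 1: the hypothesis of Lemma 5.1 holds.* Each $L_I\subset S^2$ has free homology, so it suffices to show that $L_I\to X_I$ is zero on reduced integral homology. We have $H_j(X_I)=H_j(M_{f(I)})$ for $j\le2$. In degree $0$, the complex $X_I$ is connected. In degree $1$, apply Lemma 6.1(b). In degree $2$, only $L_I=L$ matters, and then the map factors through $H_2(T;\mathbb Z)=0$.

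*Step 2: $N$ splits.* By the proof of Theorem B, it suffices to show that $\iota_{I,J}^*(a\times b)=0$ for classes $a,b$ of degree one, over any ring. The complex $N$ is the 3-skeleton of $\hat N=M^f\cup(v*L)$, so we may work in $\hat N$.

Full subcomplexes of $M^f$ have no $H^3$, and proper subcomplexes of $L$ have no $H^2$. So $H^3(\hat N_{I\cup J})=0$ unless $I\cup J$ is the whole vertex set. Assume that it is, with $v\in J$.

Let $N'=T^f\cup(v*L)\subset\hat N$. Then $N'\simeq\mathbb RP^3$. The connecting map $H^2(L)\to H^3(\hat N)$ is onto, and its composite with restriction to $H^3(N')$ is an isomorphism. So this restriction is injective, and we may compute the product in $N'$.

Put $U=f(I)$, and view $a$ as a class on $M_U$. By Lemma 6.1(b), $a$ vanishes on all loops in $T_U$ that are contractible in $T$. Any two essential loops in $\mathbb RP^2$ meet, so at most one component of $T_U$ contains an essential loop. On that component, $a$ factors through the surjection of its fundamental group onto $\pi_1T$. On the other components $a$ vanishes. Therefore $a|_{T_U}$ extends over $T$. Since $H^1(N')\cong H^1(T)$, the class $a|_{N'_I}$ extends over $N'$.

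The product is thus pulled back along the composite
$$N'\to N'_I*N'_J\to N'*N'_J,$$
where the last join uses disjoint copies of the vertex sets. This composite is contiguous to the inclusion of the first factor, which is null-homotopic. So the product vanishes.

*Step 3: conclusion.* By Lemma 5.1(a), $K$ is Golod. By Theorem B, $Z_K$ is a suspension.

Restrict $\delta\colon K\to\Sigma X$ to $\Sigma L$, and follow it by the suspension of $X\to M\to T$, using the retraction of Lemma 6.1(a). The result is $\Sigma f\colon S^3\to\Sigma\mathbb RP^2$. If this map were null, $\Sigma\mathbb RP^2$ would be a retract of $\Sigma\mathbb RP^3$. This is impossible, because
$$\pi_3(\Sigma\mathbb RP^2)=\Gamma(\mathbb Z/2)=\mathbb Z/4,\qquad\pi_3(\Sigma\mathbb RP^3)=\pi_3(\Sigma\mathbb RP^\infty)=\mathbb Z/2.$$
The first group comes from Whitehead's exact sequence. The second comes from the fibration $\mathbb RP^\infty*\mathbb RP^\infty\to\Sigma\mathbb RP^\infty\to K(\mathbb Z/2,2)$.

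So $\delta$ is essential. By Theorem C(a), the fat-wedge filtration of $\mathbb RZ_K$ is not trivial. ∎
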